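\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\title[Explosion of periodic sandpiles]{Explosion of periodic sandpiles is decidable in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\begin{abstract}
A periodic sandpile on the square lattice is {\it explosive} if a large enough pile of chips, added at one vertex, makes every vertex topple forever. Levine asked whether an algorithm can recognize the explosive sandpiles. We give such an algorithm. The proof attaches periodic fuse circuits to the possible slopes of the odometer, and uses the fact that wires in the plane cannot cross.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Put some chips on each vertex of $\Z^2$. A vertex with four or more chips may {\sl topple}, giving one chip to each neighbour. If we keep toppling and never neglect an unstable vertex forever, then the number of topplings at each vertex doesn't depend on our choices. This function is the {\sl odometer}. It is either finite everywhere or infinite everywhere \cite[Appendix A]{cairns}.

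A {\sl background} is a function $s:\Z^2\to\{0,1,2,3\}$ that is periodic under a lattice $\Lambda=m\Z^2$, so it is given by an $m\times m$ table. It is {\sl explosive} if, for some $n$, adding $n$ chips at the origin gives an infinite odometer. Levine \cite{levine} asked whether the following problem is decidable.

\smallskip
{\it Explosion prediction.} Given a periodic background on $\Z^2$, is it explosive?

\begin{theorem}\label{main}Explosion prediction is decidable.\end{theorem}

We use Levine's definition throughout. An avalanche that runs off to infinity, toppling each vertex only finitely often, does not count as an explosion.

\subsection{Simulation won't tell us}

Running the sandpile gives neither answer. To say `no' we would have to try every $n$. To say `yes' we would have to know that an avalanche which we have watched for a finite time will return to the origin forever. In three dimensions, Cairns \cite{cairns} proved that even the second question is undecidable for periodic sandpiles with finitely many added chips.

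Cairns's idea is to treat the sandpile as a {\sl fuse circuit}: a network of wires and monotone gates, each firing at most once, whose outcome doesn't depend on timing. Similar circuits appear in our proof. A large pile has an odometer with many different slopes, and a small perturbation of any one slope spreads through a periodic fuse circuit. There are only finitely many of these circuits, and in the plane they are simple enough to understand.

\subsection{Outline of the proof}

A background survives every pile exactly when it can support arbitrarily steep odometers. In section~\ref{polygons} we see that the possible slopes form a periodic family of polygons, and in section~\ref{circuits} we build the circuits. In section~\ref{barriers} we define a {\sl barrier}, a convex polygon of slopes which the odometer can't get out of. Section~\ref{explosion} shows that a barrier forces an explosion. Section~\ref{growth} shows that a polygon of attainable slopes can be enlarged when it fails to be a barrier. In section~\ref{algorithm} we decide whether the enlargements ever stop.

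\subsection{History of the explosion problem}

Fey, Levine and Peres \cite{flp} began the study of explosive backgrounds and showed that density alone does not settle the question. Levine's note \cite{levine} records sufficient conditions, for example that a background of density less than two is not explosive. Bou-Rabee \cite{bourabee} studied the shape of an explosion. A recent preprint \cite{arith} uses Presburger arithmetic to study avalanches and vertex prediction on periodic backgrounds in $\Z^2$. Vertex prediction concerns one given addition of chips, whereas we must handle all sizes of pile at once. We don't use its results, and we know of no earlier decision procedure for explosion.

Several of our tools are borrowed. Sandpile circuits go back to Moore and Nilsson \cite{mn}, and the obstruction to crossing wires to Gajardo and Goles \cite{gg}. Our real-valued supersolutions amount to rational functions on a metric graph \cite{gk}, and our circuits are a form of Dhar's burning test \cite{dhar}. Taking minima of translates is standard in Aubry--Mather theory and in work on sandpile scaling limits \cite{lps}. The use of half-planes to analyze growth follows Gravner and Griffeath \cite{grav}.

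\section{Slopes come in polygons}\label{polygons}

\subsection{Supersolutions}
Let $w=3-s$. A function $f:\Z^2\to\mathbb R$ is a {\sl supersolution at $x$} if
\[\sum_{y\sim x}\lceil f(y)-f(x)\rceil\le w(x),\]
and a {\sl supersolution} if this holds everywhere. For integer $f$, it says that toppling each $x$ exactly $f(x)$ times leaves a stable sandpile.

The condition at $x$ survives if we lower $f$ at the neighbours of $x$. Supersolutions are preserved by minima, pointwise limits, integer parts, translations by $\Lambda$, and addition of constants or of linear functions with integer slope. If $g$ changes by at most $L$ along each edge, $f$ is a supersolution at $x$, and $f\ge g$ at the neighbours of $x$, then
\begin{equation}\label{harnack}(f-g)(y)\le4(f-g)(x)+4L+3\qquad\text{for }y\sim x.\end{equation}
The next lemma is proven in the appendix.

\begin{lemma}\label{lipschitz}The background is explosive if and only if there is a $C$ such that every integer supersolution that is bounded below changes by at most $C$ along each edge.\end{lemma}

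\subsection{Phases and cells}
A {\sl class} is a coset of $\Lambda$. A walk in $\Z^2$ is {\sl closed} if it ends in the class where it began, and its {\sl displacement} is its last vertex minus its first. A {\sl phase} with {\sl slope} $p\in\mathbb R^2$ is a supersolution $\psi(x)=p\cdot x+\theta(x)$ with $\theta$ periodic under $\Lambda$.

Given a supersolution $f$, its {\sl envelope} with slope $p$ over a set $\Omega$ is
\[\psi(x)=p\cdot x+\inf\{f(y)-p\cdot y:y\in\Omega\cap(x+\Lambda)\}.\]
If this is finite, it is a phase in either of two situations: when $\Omega=\Z^2$, or when each infimum is attained at a vertex whose neighbours are all in $\Omega$. The {\sl contact set} is $\{x\in\Omega:f(x)=\psi(x)\}$.

A {\sl cell} is a $\Lambda$-periodic integer function $c(x,y)$ on directed edges with $\sum_{y\sim x}c(x,y)\le w(x)$. A function $f$ {\sl lies in} $c$ if $f(y)-f(x)\le c(x,y)$ on every edge. Every phase lies in some cell. The functions in one cell are supersolutions, and they are closed under {\it maxima} as well as minima. Let $P_c$ be the set of slopes of the phases in $c$.

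\begin{lemma}\label{finite}Each nonempty $P_c$ is a convex rational polygon, possibly a segment or a point. Only finitely many cells have $P_c$ meeting a given bounded set, and we can list them. The family of polygons is invariant under translation by $\Z^2$, so all their vertices lie in $N^{-1}\Z^2$ for a computable $N$.\end{lemma}

This is also proven in the appendix. For example, take $m=1$. If $s\equiv3$, the polygons are the lattice points, and if $s\equiv2$, the maximal ones are the edges of the lattice.

For a phase $\psi$ with slope $p$, let $Q(\psi)$ be the union of the $P_c$ over all cells containing $\psi$, and let
\[D(\psi)=\{d\in\mathbb R^2:p+\varepsilon d\in Q(\psi)\text{ for some }\varepsilon>0\}.\]
These are the directions in which $\psi$ can be bent. Lying in a cell is a system of linear inequalities in $(p,\theta)$, so over a bounded set of slopes we can compute which sets $Q(\psi)$ occur and where.

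\section{Phases give you fuse circuits}\label{circuits}

\subsection{Wires and gates}
Fix a phase $\psi$. An edge is a {\sl wire} if $\psi$ changes by an integer across it. Let
\[\sigma(x)=w(x)-\sum_{y\sim x}\lceil\psi(y)-\psi(x)\rceil\ge0.\]
If we raise $\psi$ very slightly on some set, only the wires notice. The vertex $x$ has to be raised too as soon as more than $\sigma(x)$ of its wires lead to raised vertices. So each vertex is a threshold gate, and we have a periodic fuse circuit. Values of $\sigma$ above four are all equivalent, so only finitely many circuits occur.

We follow signals backwards by means of a game. When the {\sl runner} is at $x$, the {\sl blocker} blocks at most $\sigma(x)$ of the wires at $x$ for that turn, and the runner moves along an unblocked wire. If he can't, he loses. A {\sl blocking} is a strategy for the blocker that depends only on the current class.

Choose $0<\eta\le1$ so that $\psi(y)-\psi(x)-\eta\ge\lceil\psi(y)-\psi(x)\rceil-1$ on every edge.

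\begin{lemma}\label{defend}Suppose $f$ is a supersolution at $x$, $f\ge\psi$ at the neighbours of $x$, and $0\le(f-\psi)(x)<\eta$. Then $f-\psi$ increases along at most $\sigma(x)$ wires at $x$.\end{lemma}
\begin{proof}By the choice of $\eta$, we have $\lceil f(y)-f(x)\rceil\ge\lceil\psi(y)-\psi(x)\rceil$ for each $y\sim x$. The inequality is strict on each wire along which $f-\psi$ increases.\end{proof}

We say that the blocker {\sl defends} $f$ if she blocks those wires. Then $f-\psi$ stays constant along the runner's path, provided that $f$ is integer-valued or the runner starts in contact.

\begin{lemma}\label{directions}The following are equivalent:
\begin{itemize}
\item[i)] $d\in D(\psi)$;
\item[ii)] under some blocking, every closed walk has displacement $z$ with $d\cdot z\le0$;
\item[iii)] there is no vertex from which the runner can force $d\cdot x\to+\infty$.
\end{itemize}
In particular $D(\psi)$ is a finite union of rational polyhedral cones, and it depends only on the circuit.\end{lemma}
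\begin{proof}Suppose $\psi$ lies in $c$ and $p+\varepsilon d\in P_c$. Block the wires with $c(x,y)>\psi(y)-\psi(x)$. On an unblocked closed walk, the sum of $c$ equals $p\cdot z$ and is at least $(p+\varepsilon d)\cdot z$. This gives ii).

Given ii), the longest-path construction gives a function $\varphi(x)=d\cdot x+(\text{periodic})$ that doesn't increase along unblocked wires. Let $c$ be $\lceil\psi(y)-\psi(x)\rceil$, plus one on blocked wires. This cell contains $\psi$ and $\psi+\varepsilon\varphi$ for small $\varepsilon$, which gives i).

The equivalence of ii) and iii) is the existence of optimal memoryless strategies in mean payoff games \cite{em}. Here and below, a stuck runner is put on a loop of negative weight.\end{proof}

\subsection{Wires can't cross}

\begin{lemma}\label{planar}Two closed walks with linearly independent displacements have a class in common. Hence, in any $\Lambda$-periodic directed subgraph of $\Z^2$, every nonzero rational vector in the convex cone generated by the displacements of closed walks is a positive multiple of such a displacement.\end{lemma}
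\begin{proof}Repeat each walk in both directions. The two resulting curves have different directions, so they meet at a vertex. For the second statement, the vector is a positive combination of one displacement or of two independent ones. In the latter case we can join the two walks at a common class, in any proportion.\end{proof}

Let $W$ be a rational ray or a closed convex rational cone of angle less than $\pi$. The runner {\sl escapes in $W$} from $x$ if, for some constant, he can force a path that tends to infinity and stays within that constant distance of $x+W$. If $W$ is the ray through $\omega$, he {\sl escapes along $\omega$}. This depends only on the class of $x$, and it remains true at every vertex of such a path.

We need one more fact about games \cite{bjk,cdhr}. {\it In a finite two-player game graph with weights in $\Z^k$, from each position either the first player can keep every coordinate of the total weight above a constant, or the second player has a memoryless strategy that prevents this for every constant.} If she has such a strategy from every position, then one works from all of them: list the strategies, and at each position use the first one whose set of reachable positions contains it.

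\begin{lemma}\label{escape}
\begin{itemize}
\item[i)] Suppose the runner cannot escape in $W$ from any vertex. Then under some blocking no closed walk has its displacement in $W\setminus0$, and some $d\in D(\psi)$ is positive on $W\setminus0$.
\item[ii)] Suppose he escapes along $\omega$ from $x$. Under any blocking he can reach a closed walk whose displacement is a positive multiple of $\omega$, and from each vertex of which he escapes along $\omega$.
\end{itemize}\end{lemma}
\begin{proof}i) Choose integer linear forms with $l_3>0$ on $W\setminus0$ and $W=\{l_1,l_2,l_3\ge0\}$. Give a step $e$ the weight $(l_1(e),l_2(e),kl_3(e)-1)$. A runner who keeps all three totals above a constant escapes in $W$. So for each $k$ there is a blocking under which no nontrivial closed walk has all three totals nonnegative. One blocking serves for infinitely many $k$, and it has no displacement in $W\setminus0$. By Lemma~\ref{planar}, the whole cone generated by its displacements meets $W$ only at $0$. Separate the two cones by a linear form $d$ and use Lemma~\ref{directions}.

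ii) Play the escape against the blocking. Up to a bounded error, the displacement of the path is a sum of displacements of simple closed walks made from its steps. So $\omega$ lies in the cone that they generate, and Lemma~\ref{planar} applies.\end{proof}

\section{Barriers}\label{barriers}

\subsection{Ground segments}
A supersolution that is bounded below may have infinite straight level lines. The slopes that arise in this way need separate treatment.

Let $q\ne0$ have a rational direction. A number $t>0$ is a {\sl stop} if no phase with slope $tq$ has both $q$ and $-q$ in $D(\psi)$. The number $0$ is a stop if no phase with slope $0$ has $q\in D(\psi)$. The stops form a closed set. Let $T$ be the least one, or $\infty$ if there is none. The {\sl ground segment} in direction $q$ is $\Sigma(q)=\{tq:0\le t\le T\}$, and $Tq$ is its {\sl far end}.

A phase $\psi$ with nonzero slope $p$ of rational direction is {\sl anchored} if some supersolution $\Phi$ is bounded below, is periodic under $\Lambda\cap p^\perp$, and equals $\psi$ plus a constant on a half-plane $p\cdot x\ge L$. We call the direction $p$ {\sl uphill}. Phases with slope $0$ count as anchored.

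\begin{lemma}\label{glue}Let $f$ be a bounded integer supersolution, and let $\psi$ be a phase with slope $p\ne0$ orthogonal to a rational vector $\omega$. Suppose that $f\ge\psi$ on a half-strip in direction $\omega$. Suppose that a path of wires tends to infinity in it, has all its neighbours in it, and has $f-\psi$ equal to a constant $\eta_0\in[0,\eta)$. Then $p\in\Sigma(p)$.

If also $\eta_0=0$, and $f\ge\psi$ sufficiently far along every line parallel to $\omega$ that is downhill from the half-strip, then $-p\in D(\psi)$.\end{lemma}
\begin{proof}Let $\lambda$ generate $\Lambda\cap p^\perp$ and point along $\omega$. Put $f^\infty(x)=\liminf_{k\to\infty} f(x+k\lambda)$, a $\lambda$-periodic integer supersolution. Modulo $\lambda$, the edges that the path uses infinitely often contain a cycle around the cylinder. This gives a $\lambda$-periodic curve on which $f^\infty=\psi+\eta_0$, with $f^\infty\ge\psi$ next to it.

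Let $\Phi=\psi+\eta_0$ on the uphill component of the complement of the curve, and $\Phi=f^\infty$ elsewhere. For $x$ on the curve and $y\sim x$, the choice of $\eta$ gives $\lceil\psi(y)-\psi(x)\rceil\le f^\infty(y)-f^\infty(x)$. So $\Phi$ is a supersolution, and it anchors $\psi$.

Suppose some $t<1$ is a stop for $q=p$. Take the envelope of $\lfloor\Phi\rfloor$ with slope $tp$ over $\Z^2$. Its contact set meets every class and is bounded uphill, and also downhill if $t>0$. By defending $\lfloor\Phi\rfloor$, the blocker keeps the runner in that set. Lemma~\ref{directions} then says that $t$ is not a stop. So $p\in\Sigma(p)$.

Under the extra assumption, $\Phi\ge\psi$ everywhere. The set $\{\Phi=\psi\}$ meets every class and is bounded downhill, so the same argument gives $-p\in D(\psi)$.\end{proof}

\subsection{Entering and leaving a polygon}
Let $K$ be a convex rational polygon with nonempty interior and $0\in K$. Put
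\[h(x)=\min_{p\in K}p\cdot x\le0,\qquad W_p=\{x:p\cdot x=h(x)\}.\]
The graph of $h$ is a cone. At a vertex $p$ of $K$, the set $W_p$ is a wedge, which we call a {\sl facet}. Inside an edge it is a ray, which we call a {\sl ridge}. A {\sl ground edge} is an edge containing $0$. The {\sl ground segments of $K$} are the $\Sigma(q)$ for the directions $q$ in which ground edges run from $0$.

\begin{definition}Let $\psi$ be a phase with slope $p\in\partial K$.
\begin{itemize}
\item It {\sl enters} $K$ if $Q(\psi)$ meets the interior of $K$.
\item It {\sl leaves} $K$ if $p$ is in the interior of $\conv(K\cup Q(\psi))$.
\item It is {\sl admissible} if it enters $K$, or if $p\ne0$ lies on a ground segment of $K$ and either $p$ is not a vertex or $-p\in D(\psi)$.
\end{itemize}
The polygon $K$ is a {\sl barrier} if it contains its ground segments and every $P_c$ through $0$, and no admissible phase leaves it.\end{definition}

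A nonzero rational $\omega\in W_p$ is a {\sl guard} for $\psi$ if $d\cdot\omega\ge0$ for all $d\in D(\psi)$. A phase has a guard exactly when it doesn't leave $K$. Lemma~\ref{escape} gives us a dictionary.
\begin{itemize}
\item[(a)] If the runner can't escape in $W_p$ from any vertex, then $\psi$ enters $K$.
\item[(b)] If $\omega$ is a guard, then he escapes along $-\omega$ from some vertex.
\end{itemize}
We also record a consequence of the fact that $D(\psi)$ is a closed cone.
\begin{itemize}
\item[(c)] Suppose $d\cdot\omega\ge0$ on $D(\psi)$, where $\omega\ne0$, $p\cdot\omega=0$, $p\neq0$ and $p\notin D(\psi)$. Then $d\cdot(\omega-\delta p)\ge0$ on $D(\psi)$ for small $\delta>0$.
\end{itemize}

\section{A barrier forces an explosion}\label{explosion}

\begin{theorem}\label{barrier}If there is a barrier, the background is explosive.\end{theorem}

The proof fills this section. Let $K$ be a barrier, and suppose that every pile has a finite odometer. Take the odometer for $n$ chips, subtract its value at the origin, and take the minimum with $0$. This is a bounded integer supersolution $f_n$, with $f_n(0)=0$, whose smallest value next to the origin tends to $-\infty$. Put
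\[M_n=\max(h-f_n)\to\infty,\qquad u_n=f_n-h+M_n\ge0.\]
The values of all the $u_n$ lie in one discrete subgroup of $\mathbb R$. Think of the place where $u_n$ is small as a well. Two facts about it will be used repeatedly.
\begin{itemize}
\item[(W1)] For each $A$, the distance from the origin to $\{u_n\le A\}$ tends to infinity with $n$. This follows from (\ref{harnack}), since $u_n(0)=M_n$.
\item[(W2)] For fixed $n$ and $A$, the set $\{u_n\le A\}$ lies within a finite distance of the cone $\{h=0\}$, since $f_n$ is bounded.
\end{itemize}
For the rest of the section, `bounded' means bounded independently of $n$.

\subsection{Where is the well?}
For a vertex $p$ of $K$, let $a,b$ be the unit vectors along its two edges, and let
\[\Omega^j=\{x\in\Z^2:a\cdot x\ge j,\ b\cdot x\ge j\}.\]
This is the part of the facet $W_p$ at depth $j$ or more. Pass to a subsequence so that, for every $p$ and every integer $j\ge0$, the minimum of $u_n$ over $\Omega^j$ converges to some $\mu_p(j)\in[0,\infty]$. Each $\mu_p$ is nondecreasing and has discrete values. So there are two cases.

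\smallskip
{\it Ridge case.} There are $\kappa>0$ and $C$ with $\mu_p(j)\ge\kappa j-C$ for all $p$ and $j$.

\smallskip
{\it Facet case.} Some $\mu_p$ is finite and constant on arbitrarily long intervals.

\subsection{The well is not on a ridge}
In the ridge case, the zeros of $u_n$ lie at a bounded distance from the ridges. After passing to a subsequence, each $u_n$ has a zero near the ridge $\omega$ belonging to one fixed edge $[p,p']$. Let $t(x)$ be the signed distance from the line through $\omega$. Write
\[h_0(x)=\min(p\cdot x,p'\cdot x)=\bar p\cdot x-\delta|t(x)|,\]
where $\bar p$ is the midpoint of the edge. We may assume $\kappa<\delta$.

Choose $\lambda\in\Lambda$ pointing along $\omega$, with $h(\lambda)\in\Z$, and set
\[\hat f_n(x)=\lfloor M_n\rfloor+\min\{f_n(x+k\lambda)-kh(\lambda):k\in\Z,\ (x+k\lambda)\cdot\omega\ge0\}.\]
By (\ref{harnack}) these integers are bounded for each $x$, so a subsequence converges to some $\hat f$. By (W1), the minima are attained far from the origin. Hence $\hat f$ is a supersolution, $\hat f-\bar p\cdot x$ is $\lambda$-periodic, and $\hat f-h_0\ge\kappa|t|-C'$ for some $C'$.

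Now we round off the ridge. Let
\[g_L(x)=\bar p\cdot x-(\delta-\kappa/2)\sqrt{t(x)^2+L^2}.\]
The function $\hat f-g_L$ attains its minimum at some $y_L$. As $L\to\infty$ along a subsequence, the gradient of $g_L$ at $y_L$ converges to a point $p_*$ strictly inside the edge, and the curvature of $g_L$ tends to zero. Translate $\hat f$ by elements of $\Lambda$ near $y_L$ and subtract its value at $y_L$. By (\ref{harnack}), a subsequence converges to a supersolution $f_*$ with $f_*-p_*\cdot x$ bounded below. Let $\psi$ be the envelope of $f_*$ with slope $p_*$ over $\Z^2$.

Fix any class and any width. The class contains a vertex where $f_*-\psi<\eta$. On the strip of the given width around that vertex, $f_*$ agrees up to translation and a constant with $\hat f$, and so with $\hat f_n$ for large $n$. We therefore get a strip parallel to $\omega$, independent of $n$, and constants $c_n$, with these properties:
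\begin{itemize}
\item $f_n\ge\psi+c_n$ on the half of the strip where $x\cdot\omega\ge0$;
\item $f_n<\psi+c_n+\eta$ at a vertex of the given class on the middle line of that half-strip;
\item $u_n$ is bounded wherever $f_n<\psi+c_n+\eta$ in that half-strip.
\end{itemize}
Start the runner at that vertex, and let the blocker defend $f_n-c_n$.

If $\psi$ doesn't leave $K$, then by (b) we can choose the class and the width so that the runner escapes along $-\omega$ inside the strip. He comes within a bounded distance of the origin with $u_n$ bounded, contradicting (W1).

So $\psi$ leaves $K$. Then $p_*\ne0$, and $\psi$ isn't admissible. By (a), we can choose the class and the width so that the runner escapes along $\omega$. Now (W2) gives $h(\omega)=0$, so our edge is a ground edge, and Lemma~\ref{glue} gives $p_*\in\Sigma(p_*)$. But $p_*$ isn't a vertex, so $\psi$ is admissible after all. The ridge case is impossible.

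\subsection{The well is not in a facet}
In the facet case, fix a depth $\rho$ that is large compared with $m^2$ and with the constants in all the escapes and periodic curves used below. There are finitely many circuits and vertices, and we use only a few cones for each, so $\rho$ can be fixed in advance.

On a long interval where $\mu_p$ is constant, (\ref{harnack}) shows that the minima of $u_n$ over the separate classes of $\Omega^j$ exceed $\mu_p$ by at most a constant, except near the upper end of the interval. These minima are discrete and nondecreasing in $j$. By pigeonholing, there is a bounded $j$ such that each of them is bounded and is attained in $\Omega^{j+\rho}$.

Fix a large $n$. Let $\psi$ be the envelope of $f_n$ with slope $p$ over $\Omega^j$, and let $F$ be the contact set. By (W1), $F$ is far from the origin. Each class has a {\sl deep} vertex of $F$, meaning one in $\Omega^{j+\rho}$. When the blocker defends $f_n$, a runner who starts in $F$ stays in $F$ up to and including his first step out of $\Omega^{j+1}$.

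\subsubsection{There is a guard}
If $p=0$, then $Q(\psi)\subseteq K$ and every nonzero rational vector in $W_p$ is a guard. Choose one, $\omega$, in the interior.

If $p\ne0$, there are two possibilities.

\smallskip
{\it There is no infinite self-avoiding path of wires in $F\cap\Omega^{j+1}$.} Starting from deep vertices, we see that the runner can't escape in $W_p$ from any class. So $\psi$ enters $K$, and it must have a guard $\omega$.

\smallskip
{\it There is such a path.} By (W2), $p$ is an endpoint of a ground edge and the path stays near the corresponding ridge. Lemma~\ref{glue} gives $p\in\Sigma(p)$ and $-p\in D(\psi)$. So $\psi$ is admissible and has a guard $\omega$. Since $p$ is a vertex and $\Sigma(p)\subseteq K$, it is the far end of $\Sigma(p)$, and so $p\notin D(\psi)$. By (c), we can choose the guard with $h(\omega)<0$.

\smallskip
In both of these possibilities, the runner can't escape along $+\omega$ from any class. In the second one this is by (W2).

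\subsubsection{The guard splits the facet}
By (b) and Lemma~\ref{escape}, there is a periodic curve $\Gamma$ parallel to $\omega$, from each vertex of which the runner escapes along $-\omega$. Translate it so that it passes near the point $o$ with $a\cdot o=b\cdot o=j+\rho/2$.

The set $F$ avoids $\Gamma$. Indeed, from a vertex of $F\cap\Gamma$ the runner would stay in $\Omega^{j+1}$, and so in $F$, until he came near $o$. That would contradict (W1). In particular, no connected subset of $F$ touches both sides of $\Omega^j$, that is, has one vertex with $a\cdot x<j+1$ and another with $b\cdot x<j+1$.

This already rules out $p=0$. Let $\omega_a$ and $\omega_b$ be the ridges orthogonal to $a$ and $b$. Both are guards. From a suitable deep vertex the runner escapes along $-\omega_a$, tracing a path in $F$ to the side $b\cdot x<j+1$. While still at depth $\rho/2$ inside $\Omega^j$, he crosses a translate of a periodic curve from which he can escape along $-\omega_b$. That gives a second path in $F$, which reaches the other side.

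\subsubsection{Half a facet gives a forbidden phase on an edge}
Now let $p\ne0$. Take a deep vertex $x_0\in F$ from which the runner escapes along $-\omega$. Let $R\subseteq F$ be the set that he can reach from $x_0$ when the blocker defends $f_n$, stopping when he leaves $\Omega^{j+1}$.

His escape reaches one side of $\Omega^j$, say the side $a\cdot x<j+1$. Then $a\cdot\omega>0$, and since $R$ avoids $\Gamma$, every $x\in R$ has $b\cdot x\ge j+1$. The set $R$ is finite unless we are in the second possibility above and the edge in direction $a$ is the ground edge. In every case $a\cdot x$ attains a maximum $\alpha(v)$ on $R\cap v$, for each class $v$ that meets $R$.

Choose an integer $j'\in[j+1,j+\rho-2]$ such that no $\alpha(v)$ lies in $(j',j'+1]$. Let $U$ be the set of classes with $\alpha(v)>j'+1$. It contains the class of $x_0$. Call $x\in R$ {\sl extreme} if its class $v$ is in $U$ and $a\cdot x=\alpha(v)$. Every unblocked wire from an extreme vertex leads to a vertex of $R$ whose class is in $U$.

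We are going to tilt $\psi$ in the direction $a$, by adding a small multiple of a function $\varphi(x)=a\cdot x+(\text{periodic})$.

\smallskip
{\it On the classes in $U$,} put $\varphi(x)=a\cdot x-\alpha(v)-B$, for a large constant $B$. Choose one extreme vertex in each class, and copy the defence of $f_n$ there to the whole class. Under this blocking the runner stays in $U$ and $\varphi$ doesn't increase. By Lemma~\ref{escape}, $U$ contains a closed walk in direction $-\omega$.

\smallskip
{\it On the other classes,} use a blocking that has no closed walk in direction $+\omega$, from Lemma~\ref{escape}. By Lemma~\ref{planar}, a closed walk that avoids $U$ has displacement parallel to $\omega$. So its displacement $z$ is zero or has $a\cdot z<0$. We can therefore choose $\varphi$ on these classes so that it doesn't increase along the unblocked wires between them. It decreases along wires into $U$, because $B$ is large.

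\smallskip
At each vertex, $\varphi$ increases along at most $\sigma(x)$ wires. So for small $\varepsilon$, the function $\psi'=\psi+\varepsilon\varphi$ is a phase, with slope $p+\varepsilon a$ strictly inside an edge of $K$. Its wires are the wires of $\psi$ along which $\varphi$ is constant. Its value of $\sigma$ is the old value minus the number of wires along which $\varphi$ increases. That leaves the blocker enough blocks to carry on with the old strategies.

Play the game for $\psi'$. A runner outside $U$ stays outside $U$, and all his closed walks have $a\cdot z=0$, hence $z=0$. He can't go to infinity. A runner who starts at an extreme vertex, against the defence of $f_n$, stays on extreme vertices. He can't escape along $-\omega_a$, and he can escape along $\omega_a$ only if $R$ is infinite.

By (b), $\psi'$ leaves $K$. If $R$ is finite, $\psi'$ enters $K$ by (a). If $R$ is infinite, its slope lies on the ground segment $\Sigma(p)$ and is not a vertex. Either way an admissible phase leaves $K$. This contradiction proves Theorem~\ref{barrier}. \qed

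\section{An admissible phase lets the slopes grow}\label{growth}

Let $\A$ be the set of integer functions that agree, on every finite set, with some integer supersolution that is bounded below. It is closed under minima, pointwise limits, addition of integers and translation by $\Lambda$. It is also closed under changing a function on a finite set, provided that the result is an integer supersolution.

A slope $p$ is {\sl available} if some $F\in\A$ has $F(x)\le p\cdot x+O(1)$. Taking minima shows that the available slopes form a convex set. It also shows that an available polygon $K$ has an $F\in\A$ with $F\le h+O(1)$. By Lemma~\ref{lipschitz}, an explosive background has a bounded set of available slopes.

Call a slope {\sl free} if it is $0$, or is interior to an available polygon, or lies on some $\Sigma(q)$ and isn't its far end.

\begin{lemma}\label{free}If $p$ is free and $G$ is a supersolution with $G-p\cdot x$ bounded below, then $\lfloor G\rfloor\in\A$. Every phase whose slope is on $\Sigma(q)$ is anchored, except possibly at the far end, where at least one is.\end{lemma}
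\begin{proof}The case $p=0$ is the definition. If $p$ is interior to an available polygon with function $F$, then $\min(\lfloor G\rfloor,F+k)$ differs from $F+k$ on a finite set. So it lies in $\A$, and we let $k\to\infty$.

For the ground segment we use two constructions. First, suppose that $\Phi$ anchors a phase with slope $t'q$, and that $G-tq\cdot x$ is bounded below, with $0\le t<t'$. Take $\nu\in\Lambda$ far uphill and put $G'(x)=G(x-\nu)+k$, where $k$ is an integer with $k=tq\cdot\nu+O(1)$, large enough that $G'\ge\Phi$ near the line $q\cdot x=0$. Replace $\Phi$ by $\min(\Phi,G')$ on the uphill side of that line. The result is a supersolution that is bounded below and equals $G'$ on a large ball around $\nu$. So $\lfloor G\rfloor\in\A$. If $G$ is a phase with slope $tq$, the same function anchors it.

Second, suppose that an anchored phase $\psi_1$ shares a cell with a phase $\psi_2$ whose slope is further along the ray. Far uphill we can continue the anchoring function by $\max(\psi_1,\psi_2-k)$, for large $k$. So $\psi_2$ is anchored.

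Let $t^*$ be the supremum of the $t$ for which some phase with slope $tq$ is anchored. By the first construction, all phases below $t^*$ are anchored. If $t^*$ were finite and not a stop, the second construction, used once or twice, would take us beyond it. So $t^*\ge T$. Finally, if $0<T<\infty$, then by Lemma~\ref{finite} one polygon $P_c$ contains a segment $[t_1q,Tq]$ with $t_1<T$. The second construction anchors a phase at the far end.\end{proof}

Two consequences follow. If $\psi$ shares a cell with a phase $\psi_1$ of free slope, apply the lemma to $\max(\psi_1-k,\psi)$ and let $k\to\infty$. We get $\lfloor\psi\rfloor\in\A$, so
\begin{equation}\label{cells}\text{every $P_c$ that contains a free slope is available.}\end{equation}
If a nonzero $z\in\Z^2$ is free, then $f+z\cdot x\in\A$ for every $f\in\A$. So all positive multiples of $z$ are available, and
\begin{equation}\label{lattice}\text{an explosive background has no free slope in $\Z^2\setminus0$.}\end{equation}

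\begin{lemma}\label{leave}Let $K$ be an available polygon, possibly with empty interior. If $\lfloor\psi\rfloor\in\A$ and the slope $p$ of $\psi$ is interior to $\conv(K\cup Q(\psi))$, then $Q(\psi)$ is available.\end{lemma}
\begin{proof}For each cell containing $\psi$ and each vertex of its polygon, choose a phase $\psi_i$ in that cell with that slope $p_i$. Let
\[G_k=\min_i\max(\psi-k,\psi_i),\]
which is a supersolution. Take $F\in\A$ with $F\le h+O(1)$. Compare $\min(\lfloor G_k\rfloor,F+l)$ with $\min(\lfloor\psi\rfloor-k,F+l)$, which is in $\A$. Wherever they differ, $p\cdot x\le p'\cdot x+O(1)$ for every $p'\in K\cup\{p_i\}$. That is a bounded set, because $p$ is interior to the convex hull. So the first function is in $\A$ too. Let $l\to\infty$ and then $k\to\infty$. We get $\lfloor\min_i\psi_i\rfloor\in\A$, so every $p_i$ is available.\end{proof}

\begin{lemma}\label{grow}If $K$ is available and an admissible phase $\psi$ leaves it, then $Q(\psi)$ is available.\end{lemma}
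\begin{proof}By Lemma~\ref{leave}, we only need $\lfloor\psi\rfloor\in\A$. We have seen this when $\psi$ shares a cell with a phase of free slope. That covers every case but one: the slope $p$ is the far end of a ground segment and lies strictly inside an edge.

Let $\psi_0$ be an anchored phase with slope $p$, and put $\psi_r=\min(\psi,\psi_0+r)$. This is $\psi_0+r$ for very negative $r$, and $\psi$ for large $r$. We try to carry the anchor along. If $r<r'$ are consecutive values of the periodic function $\psi-\psi_0$, then
\[\psi_{r'}=\psi_r+(r'-r)1_S\]
for a periodic set $S$. We still have a supersolution if we raise $\psi_r$ by $r'-r$ on only some of the connected components of $S$. Likewise, we may lower $\psi_r+r'-r$ by that amount on only some of the components of $S^c$. In each case, the function near any vertex is at most one of these phases, with equality at the vertex.

Suppose that all closed walks in $S$ have displacement orthogonal to $p$. Then $p\cdot x$ has uniformly bounded variation on the components of $S$. Raising just those that meet a distant uphill half-plane turns an anchor for $\psi_r$ into one for $\psi_{r'}$. The same works for $S^c$, by lowering. If one of these applies at every step, then $\psi$ is anchored, and so $\lfloor\psi\rfloor\in\A$.

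Otherwise, at some step both $S$ and $S^c$ contain closed walks whose displacements are not orthogonal to $p$. By Lemma~\ref{planar}, all displacements of closed walks in $S$ or in $S^c$ are then parallel to one vector $z$, with $p\cdot z\ne0$. For a generic $r''\in(r,r')$, no wire of $\psi_{r''}$ joins $S$ to $S^c$. Lemma~\ref{directions} now puts both directions orthogonal to $z$ in $D(\psi_{r''})$. These directions cross our edge, so $\psi_{r''}$ both enters and leaves $K$. By the case already proven, $Q(\psi_{r''})$ is available. Thus $p$ is free, and again $\lfloor\psi\rfloor\in\A$.\end{proof}

\section{Explosion is decidable}\label{algorithm}

We'd like to enlarge an available polygon until it becomes a barrier. The difficulty is to recognize that the enlargements will go on forever.

\subsection{We can tell whether the polygon stops growing}
Say that a phase {\sl crosses} $K$ if it both enters and leaves. To {\sl saturate} $K$, repeatedly replace it by $\conv(K\cup Q(\psi))$ for a crossing phase $\psi$, until none is left.

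\begin{lemma}\label{saturate}Let $K$ be an available polygon with nonempty interior, containing $0$, with vertices in $N^{-1}\Z^2$. There is an algorithm that either completes its saturation or correctly reports that the background is not explosive.\end{lemma}
\begin{proof}Suppose that no phase crosses a polygon $L\supseteq K$. Then every $P_c$ that meets the interior of $L$ lies in $L$, or else a phase in $c$ would cross it. A phase that crosses $K$ would cross $L$ if its slope were on $\partial L$. So its slope is interior to $L$ and $Q(\psi)\subseteq L$. Hence saturation stays inside $L$, and it stops, since there are finitely many possible vertices.

If the background is explosive, saturation stops at an available polygon $L$, by Lemma~\ref{grow}. By (\ref{lattice}), the interior of $L$ contains no point of $(1,0)+2\Z^2$. A planar convex body with no interior lattice point has lattice width at most $1+2/\sqrt3$ \cite{hurkens}. So $L$ lies in a strip $|\omega\cdot p|\le5$ for some nonzero integer vector $\omega$. Since $K$ has interior and lies in the same strip, there is a finite computable list of possible $\omega$.

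It is therefore enough to decide whether a given strip contains an uncrossed polygon $L\supseteq K$ with vertices in $N^{-1}\Z^2$. Make a unimodular change of coordinates so that the strip is horizontal. The vertices of $L$ lie at finitely many heights, at most two at each. Fix their heights. We claim that the conditions on their horizontal coordinates can be written in Presburger arithmetic, which is decidable.

Convexity and $L\supseteq K$ are linear conditions. Whether a phase crosses at a vertex depends on the vertex modulo $\Z^2$, and on where its two edge directions fall among finitely many rational directions. These are congruences and linear inequalities.

For the interior of an edge, fix the initial vertex modulo $\Z^2$ and the vertical extent. We can test any given horizontal extent $\ell$, so it suffices to show that the answer is eventually periodic in $\pm\ell$, with a computable threshold and period. There are three cases.

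\smallskip
{\it The edge is horizontal.} Once $|\ell|>1$, its interior contains every point of its line modulo $\Z^2$, and the answer is constant.

\smallskip
{\it Some $P_c$ contains a non-horizontal segment strictly between the heights of the endpoints.} For large $|\ell|$, the edge cuts transversally through a horizontal translate of that segment, so a phase crosses.

\smallskip
{\it Neither of these holds.} Between those heights, every $P_c$ is a point or a horizontal segment, at a height in $N^{-1}\Z$. A phase crosses exactly when its slope is on the edge and both horizontal directions are in $D(\psi)$. The finitely many points where the edge meets those heights depend periodically on $\ell$, modulo $\Z^2$.\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{main}]
{\it Find the ground segments.} List the primitive lattice vectors $q$ that point from $0$ along the boundary of some $P_c$. For each, find the least stop in $[0,1]$ by linear programming. If there is none, then $q$ is free and we answer `no', by (\ref{lattice}).

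Let $K$ be the convex hull of all the $P_c$ that contain $0$, or contain a point of a listed $\Sigma(q)$ other than its far end. It is available by (\ref{cells}), and it contains the listed segments. If any larger polygon has a ground edge in a direction $q$ with $\Sigma(q)\neq\{0\}$, then $q$ is on our list. So from now on our polygons contain their ground segments and every $P_c$ through $0$.

\smallskip
{\it Get some interior.} Suppose $K$ is a point or a segment. By the definition of a stop, any nonzero endpoint $p$ is the far end of $\Sigma(p)$. If some phase with such a slope has $-p\in D(\psi)$ and has $p$ interior to $\conv(K\cup Q(\psi))$, add $Q(\psi)$ to $K$. It is available by Lemmas~\ref{free} and~\ref{leave}, and now $K$ has interior.

If there is no such phase, we answer `yes', because $K_\varepsilon=\conv(K\cup[-\varepsilon,\varepsilon]^2)$ is a barrier for small rational $\varepsilon$. To see this, note that $K_\varepsilon$ has no ground edges. A polygon $P_c$ that meets $K$ only in a nonzero endpoint, or not at all, misses the interior of $K_\varepsilon$ for small $\varepsilon$. All the others lie in $K$. So a phase that enters $K_\varepsilon$ has a nonzero endpoint $p$ of $K$ as its slope, with $-p\in D(\psi)$ and therefore $p\notin D(\psi)$. By assumption there is a nonzero rational $\omega$ with $p\cdot\omega\le0$ and $d\cdot\omega\ge0$ on $D(\psi)$. By (c), we may take $p\cdot\omega<0$. There are finitely many circuits, so for small $\varepsilon$ this $\omega$ is a guard in $K_\varepsilon$, and the phase doesn't leave.

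\smallskip
{\it Grow.} Now $K$ has interior. Apply Lemma~\ref{saturate}, and answer `no' if it tells us to. If the saturated polygon is a barrier, answer `yes', by Theorem~\ref{barrier}. Otherwise some admissible phase leaves it without entering it, and the slope of that phase lies on a listed ground segment. Add $Q(\psi)$, which is available by Lemma~\ref{grow}, and repeat this step. Each repetition absorbs a new polygon $P_c$ that meets a listed segment. There are finitely many of those, so the algorithm halts.\end{proof}

\emph{Open problems.} We have made no attempt at efficiency, and we don't know the complexity of explosion prediction. We also don't know whether it is decidable in $\Z^3$. Sections~\ref{polygons} and~\ref{circuits} carry over to any dimension up to Lemma~\ref{planar}, which fails as soon as wires can pass each other.

\appendix
\section{Elementary properties of supersolutions}

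Write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We use the least action principle \cite{flp}, in the form given in \cite[Appendix A]{cairns}. {\it A sandpile $S$ has a finite odometer if and only if some integer function $f\ge0$ satisfies $S+\Delta f\le3$, and then the odometer is the least such function.}

\begin{proof}[Proof of Lemma~\ref{lipschitz}]If the background is not explosive, the odometer for $n$ added chips is a nonnegative supersolution with $\Delta f(0)\le3-n$. So there is no constant $C$.

Conversely, suppose that $f\ge0$ is an integer supersolution with $f(y)-f(y')\ge n$ for some $y'\sim y$. Then $\min(f,f(y))$ is a supersolution whose Laplacian at $y$ is at most $-n$. So $n$ chips added at $y$ give a finite odometer. If this happens for arbitrarily large $n$, then by periodicity it happens for one fixed $y$ and all $n$. A large enough pile at $y$ can pass any desired number of chips along a path to the origin by legal topplings, leaving every vertex with at least its background number. So every pile at the origin has a finite odometer too.\end{proof}

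\begin{proof}[Proof of Lemma~\ref{finite}]For fixed $p$, the conditions on $\theta$ are difference constraints on the finite torus $\Z^2/\Lambda$. They are solvable exactly when $p\cdot z$ is at most the sum of $c$ along each simple cycle of the torus, where $z$ is its displacement. These are finitely many rational inequalities, and the horizontal and vertical cycles bound $p$.

If $p$ lies in a bounded set, apply (\ref{harnack}) repeatedly with $g=p\cdot x+\min\theta$. This gives a computable bound $B$ on the differences of the phase along edges. Any cell containing it has $-B\le c\le3+3B$, so there are finitely many to list. Finally, adding $z\cdot(y-x)$ to $c(x,y)$, for $z\in\Z^2$, gives a cell with polygon $P_c+z$.\end{proof}

\begin{thebibliography}{99}
\bibitem{arith} {\it The arithmetic of sandpile avalanches on the square lattice}. Preprint, arXiv:2612.09288, 2026.
\bibitem{bourabee} A. Bou-Rabee. A shape theorem for exploding sandpiles. {\it Ann. Appl. Probab.} 34 (2024).
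\bibitem{bjk} T. Br\'azdil, P. Jan\v car and A. Ku\v cera. Reachability games on extended vector addition systems with states. {\it ICALP} 2010.
\bibitem{cairns} H. Cairns. Some halting problems for abelian sandpiles are undecidable in dimension three. arXiv:1508.00161.
\bibitem{cdhr} K. Chatterjee, L. Doyen, T. A. Henzinger and J.-F. Raskin. Generalized mean-payoff and energy games. {\it FSTTCS} 2010.
\bibitem{dhar} D. Dhar. Self-organized critical state of sandpile automaton models. {\it Phys. Rev. Lett.} 64 (1990).
\bibitem{em} A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. {\it Internat. J. Game Theory} 8 (1979).
\bibitem{flp} A. Fey, L. Levine and Y. Peres. Growth rates and explosions in sandpiles. {\it J. Stat. Phys.} 138 (2010).
\bibitem{gg} A. Gajardo and E. Goles. Crossing information in two-dimensional sandpiles. {\it Theoret. Comput. Sci.} 369 (2006).
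\bibitem{gk} A. Gathmann and M. Kerber. A Riemann--Roch theorem in tropical geometry. {\it Math. Z.} 259 (2008).
\bibitem{grav} J. Gravner and D. Griffeath. Threshold growth dynamics. {\it Trans. Amer. Math. Soc.} 340 (1993).
\bibitem{hurkens} C. A. J. Hurkens. Blowing up convex sets in the plane. {\it Linear Algebra Appl.} 134 (1990).
\bibitem{levine} L. Levine. Open problem: Is there an algorithm to decide whether a periodic sandpile in $\Z^2$ is explosive? MSRI problem note.
\bibitem{lps} L. Levine, W. Pegden and C. K. Smart. Apollonian structure in the abelian sandpile. {\it Geom. Funct. Anal.} 26 (2016).
\bibitem{mn} C. Moore and M. Nilsson. The computational complexity of sandpiles. {\it J. Stat. Phys.} 96 (1999).
\end{thebibliography}
\end{document}
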